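# Exact Statistics of Peaks and Plateaus in the Logarithmic Transmission Spectrum of One-Dimensional Localized Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic transmission spectrum of a localized sample consists of sharp peaks and broad plateaus. The plateaus have been ascribed to short necklace states, and their statistics have so far come from simulations. We derive these statistics from the standard weak-disorder equations. First, we obtain the frequency correlation function of $\ln T$ explicitly, with an error exponentially small in $L/\xi$. Its half-width tends to $0.648\,v_g/\xi$. Second, we prove that the background of the spectrum converges to a stationary Gaussian process, which determines the widths $\Gamma$ measured at the mean level. Its negative values give the logarithmic peak widths, and $-\ln\Gamma/\sqrt{L/\xi}$ becomes half-normal. The two-Gaussian law suggested by simulations therefore fails in long samples. Its positive excursions are the plateaus. Their width spectrum has a length-independent limit, with a power law at small widths and an exponential tail.

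## I. Introduction

Waves in a one-dimensional random medium are localized [1], and the transmission $T$ through a sample of length $L$ obeys $\langle\ln T\rangle=-2L/\xi$, where $\xi$ is the localization length. For weak disorder the distribution of $T$ at one frequency is known exactly [2]. A measured spectrum has much more structure. It shows the resonances of single localized states [3] and the mini-bands of necklace states [4], which have been seen in optical and microwave experiments [5].

Jiang and Chen [6] noticed that $\ln T$ also shows broad plateaus, and attributed them to short chains of coupled states, the *short necklace states* (SNS). Chen and Jiang [7] then simulated random stacks and reported two findings. The half-width of the correlation function $C_{\ln T}$ hardly depends on $L$. The distribution of $\ln\Gamma$, where $\Gamma$ is the width of an interval on which $\ln T>\langle\ln T\rangle$, is fitted by two Gaussians, one for peaks and one for plateaus.

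The closest analytical results concern other quantities. Two-frequency reflection moments obey Berezinskii's recursion [8], whose stationary solution gives the $(1+t)^{-2}$ law for a reflected pulse [9,10]. We use this recursion and its known solution. Central limit theorems for level counts and Poisson statistics of levels are classical [11]. The imaginary parts of resonance poles have been studied in detail [12], but they are different from $\Gamma$. For quasi-one-dimensional wires, a resonant-tunneling model gave an exponentially small correlation energy of the log-conductance, estimated from the curvature of the correlator [13]. We know of no earlier derivation of $C_{\ln T}$ or of the distribution of $\Gamma$.

In this paper we derive both. The first finding of Ref. [7] becomes an explicit formula. The second is replaced by two limit laws, one for peaks and one for plateaus, governed by the same Gaussian process.

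Section II gives the model and its analytic properties. Section III treats the correlation function and the Gaussian limit. Section IV proves the limit law of $\ln\Gamma$. Section V treats the plateaus and their dependence on length, and Section VI is a summary.

## II. The model

We take the usual limit of weak disorder at fixed $L/\xi$. At a generic point of a pass band, a random stack or Anderson chain then reduces to coupled-mode equations with white noise [10,14]. Put

$$\tau=2L/\xi,\qquad \nu=\xi\,\Delta\omega/v_g,\qquad \rho=\tau/2\pi, \tag{1}$$

where $\Delta\omega$ is the angular detuning and $v_g$ is the group velocity. All widths are measured in units of $\nu$. For $0\le s\le\tau$, the first column of the transfer matrix $M$ obeys the Itô equations

$$da=\tfrac12a\,ds+b\,d\bar Z,\qquad db=(\tfrac12+i\nu)b\,ds+a\,dZ,\qquad a_0=1,\ b_0=0. \tag{2}$$

Here $Z$ is a complex Brownian motion, the same at all frequencies, with $dZ\,d\bar Z=ds$ and $dZ^2=0$. The forward-scattering phase has been absorbed into $Z$. The transmission is $T=|a|^{-2}$ and the reflection amplitude is $R=b/a$.

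All theorems below concern Eq. (2). An omitted subscript means $s=\tau$, limits are for $\tau\to\infty$, and $B,B_p$ are constants independent of $\tau$. We use standard martingale results [15] and standard facts on entire functions [16].

### A. Basic properties

The solution is entire in the complex frequency $z=\nu+iy$. The second column of $M$ is $(\tilde b,\tilde a)$, with $\tilde a(z)=e^{izs}\overline{a(\bar z)}$ and $\tilde b(z)=e^{izs}\overline{b(\bar z)}$, and $\det M=e^{izs}$.

There are two symmetries. A real shift of $z$ can be absorbed into the phases of $b$ and $dZ$, so $a(\cdot)$ is stationary in $\nu$. Transposing $M$ reverses the order of the slices and exchanges $Z$ with $\bar Z$. Hence $\tilde R=\tilde b/a$ has the same law as $R$, as a function of frequency.

Itô's formula gives

$$|a|^2-|b|^2=1+2y\int_0^\tau|b_s|^2ds. \tag{3}$$

Thus $|a|\ge1$ and $|R|<1$ for $y\ge0$. There we also have

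$$d\ln a=\tfrac12ds+R\,d\bar Z,\qquad dR=(iz-1)R\,ds+dZ-R^2d\bar Z. \tag{4}$$

The centered log-transmission $Y$ and the scattering phase $\phi$ are therefore

$$Y=\tau-\ln|a|^2=-2\,\mathrm{Re}\!\int_0^\tau\! R\,d\bar Z,\qquad \phi=\nu\tau-2\arg a=\nu\tau-2\,\mathrm{Im}\!\int_0^\tau\! R\,d\bar Z. \tag{5}$$

In particular, $\langle Y(z)\rangle=0$ and $\langle Y(z)^2\rangle\le2\tau$ for $y\ge0$.

**Lemma 1.** *Let $R^{(\ell)}$ be the reflection amplitude of the last piece $[\tau-\ell,\tau]$ alone. At real frequency,*

$$\langle T\rangle\le e^{-\tau/4},\qquad \langle|R-R^{(\ell)}|\rangle\le e^{-\ell/8},\qquad \langle|\partial_\nu R^{(\ell)}|\rangle\le\ell. \tag{6}$$

*Proof.* By Eq. (4), $T$ has drift $-T^2$ and $\sqrt T$ has drift $-(1+T)\sqrt T/4$. Hence $\langle T_s\rangle\le\langle\sqrt{T_s}\rangle\le e^{-s/4}$, and $\langle T_{s'}/T_s\rangle\le1$ for $s\le s'$.

Multiplying transfer matrices gives $R-R^{(\ell)}=e^{i\nu\ell}b_{\tau-\ell}/(a_\tau a^{(\ell)})$. Its modulus is at most $(T_\tau/T_{\tau-\ell})^{1/2}(T^{(\ell)})^{1/2}$, and the Cauchy–Schwarz inequality gives the second bound.

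Finally, $W=a\,\partial_\nu b-b\,\partial_\nu a$ obeys $dW=i(\nu W+ab)\,ds$. Thus $|\partial_\nu R_\ell|=|W_\ell|T_\ell\le\int_0^\ell (T_\ell/T_s)\,ds$, which gives the third bound. ∎

### B. Resonances

Equation (2) implies $\langle|a(z)|^2\rangle\le e^{2\tau(1+y_-)}$, where $y_-=\max(-y,0)$. So $|a|^2e^{-2\tau y_-}(1+|z|)^{-4}$ is almost surely integrable over the plane. The mean-value inequality then bounds $|a(z)|$ by a random constant times $(1+|z|)^2e^{\tau y_-}$. This has two consequences.

First, $\ln|a|$ is a nonnegative harmonic function of logarithmic growth in the upper half-plane. Hence $Y(z)$ is the Poisson integral of its values on the real axis.

Second, $\Theta=\tilde a/a$ grows at most polynomially in the upper half-plane and equals $e^{i\phi}$ on the axis. By the Phragmén–Lindelöf principle, $|\Theta|\le1$. Thus $\Theta$ is a Blaschke product times $e^{i\kappa z}$, with $\kappa\ge0$.

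Let $z_j=x_j-i\gamma_j$, with $\gamma_j>0$, be the zeros of $a$, repeated according to multiplicity. These are the resonances. Hadamard's factorization gives

$$D(z):=\tau-2\,\mathrm{Im}\frac{a'}{a}=\kappa+\sum_j\frac{2(y+\gamma_j)}{|z-z_j|^2},\qquad y\ge0. \tag{7}$$

The constant is $\kappa$ because $D=\phi'$ on the axis. Since $\partial_yY=\tau-D$, for any $\eta>0$ we have

$$Y(\nu)=Y(\nu+i\eta)-\tau\eta+\int_0^\eta D(\nu+iy)\,dy. \tag{8}$$

This splits the spectrum into a smoothed background and a positive sum of peaks.

## III. Correlation functions

### A. The covariance of $\ln T$

Define

$$C(\nu)=\int_0^\infty\frac{\cos\nu t}{(1+t)^2}\,dt=\int_0^\infty\frac{u^2e^{-u}}{u^2+\nu^2}\,du,\qquad K(\nu)=\int_0^\infty\frac{2\ln(1+t)\cos\nu t}{(1+t)(2+t)}\,dt. \tag{9}$$

The second form shows that $C$ is positive and strictly decreasing in $|\nu|$. It also shows that $C\le2/\nu^2$, and that $1-C\le\pi|\nu|/2$ with asymptotic equality as $\nu\to0$.

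**Theorem 1.** *For every $\tau$ and $\nu$,*

$$\big|\langle Y(\nu)Y(0)\rangle-2\tau C(\nu)\big|\le\pi^2/3. \tag{10}$$

*Moreover, uniformly in $\nu$,*

$$C_{\ln T}(\nu):=\frac{\langle Y(\nu)Y(0)\rangle}{\langle Y(0)^2\rangle}=\frac{\tau C(\nu)-K(\nu)}{\tau-\pi^2/6}+O(e^{-\tau/8}). \tag{11}$$

*Proof.* Put $w_s=R_s(\nu)\overline{R_s(0)}$. By Eq. (5), the covariation of $Y(\nu)$ and $Y(0)$ is $2\,\mathrm{Re}\int_0^\tau w_s\,ds$. By Eq. (4), the drift of $w^n$ is

$$in\nu\,w^n+n^2w^{n-1}(1-w)^2. \tag{12}$$

Let $p=t/(1+t)$, $c_0=1$, and $c_n=\int_0^\infty e^{i\nu t}\,\partial_t(p^n)\,dt$ for $n\ge1$. Then $|c_n|\le1$ and $\mathrm{Re}\,c_1=C$. Since $\partial_t(p^n)=np^{n-1}(1-p)^2$, an integration by parts gives the stationary Berezinskii recursion

$$i\nu c_n+n(c_{n+1}-2c_n+c_{n-1})=0,\qquad n\ge1. \tag{13}$$

Now set $\Phi(w)=\sum_{n\ge1}c_nw^n/n^2$, so that $|\Phi|\le\pi^2/6$ in the unit disk. In the drift of $\Phi(w)$, Eq. (13) cancels every power above the first and leaves $c_1-w$. Therefore

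$$N_s=\Phi(w_s)+\int_0^s(w-c_1)\,ds' \tag{14}$$

is a martingale with $N_0=0$. Averaging gives the identity

$$\langle Y(\nu)Y(0)\rangle=2\tau C(\nu)-2\,\mathrm{Re}\langle\Phi(w_\tau)\rangle,$$

and Eq. (10) follows.

By Lemma 1, $|\langle w_\tau^n\rangle-\langle w_\ell^n\rangle|\le2ne^{-\ell/8}$ for $\tau\ge\ell$. These moments therefore converge, and by Eq. (12) their limits satisfy Eq. (13). The limit is $1$ for $n=0$, and it is $c_1$ for $n=1$ by Eq. (14). The recursion then identifies every limit as $c_n$.

Summing the errors $n^{-2}\min(2,2ne^{-\tau/8})$ gives $\langle\Phi(w_\tau)\rangle=\sum c_n^2/n^2+O(\tau e^{-\tau/8})$. A geometric sum gives

$$\sum_{n\ge1}\frac{c_n^2}{n^2}=\int_0^\infty\!\!\int_0^\infty\frac{e^{i\nu(t+t')}\,dt\,dt'}{(1+t)(1+t')(1+t+t')}=\int_0^\infty\frac{2\ln(1+v)\,e^{i\nu v}}{(1+v)(2+v)}\,dv.$$

The real part is $K(\nu)$, and $K(0)=\pi^2/6$. This proves Eq. (11). ∎

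At $\nu=0$ we recover the known variance $2\tau-\pi^2/3$ of a long sample. The limit $C$ has a cusp at the origin, so a curvature estimate such as that of Ref. [13] cannot give its half-width.

### B. The Gaussian background

We first bound increments.

**Lemma 2.** *For real $\nu$ and $p\ge2$,*

$$\|Y(\nu)-Y(0)\|_p\le B_p(1+\tau|\nu|)^{1/2},\qquad \mathrm{Var}[\phi(\nu)-\phi(0)]\le2\pi\tau|\nu|. \tag{15}$$

*Proof.* Both differences have quadratic variation

$$A_\tau=2\int_0^\tau|R_s(\nu)-R_s(0)|^2ds\le4\int_0^\tau\mathrm{Re}(1-w_s)\,ds.$$

By Eq. (12), the bounded function $\mathrm{Re}\,\mathrm{Li}_2(w)=\mathrm{Re}\sum w^n/n^2$ has drift $\mathrm{Re}(1-w)+\nu\arg(1-w)$. Also $|\arg(1-w)|\le\pi/2$. So the conditional mean of $A_\tau-A_s$, given the disorder up to $s$, is at most $\beta=4\pi^2/3+2\pi\tau|\nu|$. Iterating this bound gives $\langle A_\tau^k\rangle\le k!\,\beta^k$. The Burkholder–Davis–Gundy inequality gives the first claim.

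For the second, write $\langle A_\tau\rangle=4\int\langle\mathrm{Re}(1-w)-(1-|R|^2)\rangle ds$. Using the same drift at detunings $\nu$ and $0$, we find

$$\langle A_\tau\rangle\le2\pi\tau|\nu|+4\big\langle\mathrm{Re}\,\mathrm{Li}_2(w_\tau)-\mathrm{Li}_2(|R_\tau|^2)\big\rangle.$$

The last term is nonpositive because $|\langle w^n\rangle|\le\langle|R|^{2n}\rangle$. ∎

From now on we fix

$$\eta=\tau^{-2},\qquad G_\tau(\nu)=Y(\nu+i\eta)/\sqrt{2\tau}.$$

Physically, $\eta$ is a very weak absorption that cuts off the peaks. Let $G$ be the continuous, centered, stationary Gaussian process with covariance $C$.

**Theorem 2.** *On every bounded interval, $G_\tau$ converges in law to $G$ in the uniform topology. For all real $\nu$,*

$$Y(\nu)\ge\sqrt{2\tau}\,G_\tau(\nu)-1/\tau,\qquad \big\langle|Y(\nu)-\sqrt{2\tau}\,G_\tau(\nu)|\big\rangle\le2/\tau. \tag{16}$$

*Proof.* The integral in Eq. (8) is nonnegative. Its mean is $\tau\eta$, since both values of $Y$ have mean zero. This gives Eq. (16).

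The martingale (14) has bounded increments on unit intervals, so $\langle|N_\tau|^2\rangle=O(\tau)$. Hence $\tau^{-1}\int_0^\tau w\,ds\to c_1$ in probability. The martingale central limit theorem shows that the finite-dimensional laws of $Y/\sqrt{2\tau}$ converge to those of $G$. By Eq. (16), so do those of $G_\tau$.

It remains to prove tightness. Poisson averaging preserves the first bound in Eq. (15). The gradient of the Poisson kernel has integral zero and modulus $1/[\pi(x^2+\eta^2)]$. Thus

$$\|\nabla Y(\nu+i\eta)\|_p\le B_p\int\frac{(1+\tau|x|)^{1/2}}{x^2+\eta^2}\,dx\le B_p'/\eta. \tag{17}$$

For $|\nu|\le1$, these two bounds give

$$\|G_\tau(\nu)-G_\tau(0)\|_p\le B_p\min\big(\tau^{-1/2}+|\nu|^{1/2},\ \tau^{3/2}|\nu|\big)\le2B_p|\nu|^{1/4}.$$

Kolmogorov's criterion with $p>4$ completes the proof. ∎

## IV. Peak/plateau-width statistics

An *excursion* is a maximal interval on which $Y>0$. Its length is the width $\Gamma$ of Ref. [7]. We pool excursions over samples, as in a histogram. A probability is thus the mean number of excursions with a given property, divided by the mean number of all excursions.

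**Theorem 3.** *The mean number of excursions per unit $\nu$ is $(1+o(1))L/(2\pi\xi)$. The pooled distribution of $u=\ln\Gamma/\sqrt{L/\xi}$ converges weakly to the density*

$$P(u)=\sqrt{2/\pi}\;e^{-u^2/2}\quad(u<0),\qquad P(u)=0\quad(u>0). \tag{18}$$

The proof has three steps. We show that almost all resonances are narrow and isolated. We then bound the total number of excursions. Finally, we compute the width of the peak that an isolated resonance produces.

### A. Almost all resonances are isolated

Put $\delta=\exp(-\tau^{2/3})$. Call $z_j$ *narrow* if $\gamma_j\le\delta$. Call it *isolated* if it is narrow and no other resonance lies within $3\eta$ of $x_j$.

**Lemma 3.** *For a fixed interval $J$, the number of isolated resonances with $x_j\in J$, divided by $\rho$, tends to $|J|$ in $L^1$. The same holds for the number of all resonances with $x_j\in J$.*

*Proof.* By Eq. (7), the measure $\mu=\phi'\,d\nu/2\pi$ is a nonnegative constant density plus one Lorentzian of unit mass for each resonance. Let $m_h$ be its mass in a window of length $h$. Equations (5) and (15) give

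$$\langle m_h\rangle=\rho h,\qquad \mathrm{Var}\,m_h\le\rho h. \tag{19}$$

On the real axis, $e^{i\phi}=e^{i\nu\tau}a^{-2}+R\tilde R$. Apply Lemma 1 to $R$ and $\tilde R$, with $\ell=8\ln(1/h)$. For $e^{-\tau/8}\le h\le1/e$ we obtain

$$\langle|e^{2\pi im_h}-1|\rangle\le2e^{-\tau/4}+2(\ell h+2e^{-\ell/8})\le Bh\ln(1/h).$$

For $0\le m\le1$ we have $4m(1-m)\le|e^{2\pi im}-1|$. Equation (19) also gives $\langle m_h(m_h-1)\rangle\le(\rho h)^2$. Together these imply

$$\langle m_h|m_h-1|\rangle\le(\rho h)^2+Bh\ln(1/h). \tag{20}$$

The right side is $o(\rho h)$ both for $h=\delta^2$ and for $h=24\eta$.

Take $h=\delta^2$. Let $m_h^{\rm w}$ be the part of $m_h$ due to $\kappa$ and to resonances that are not narrow. The density of this part has logarithmic derivative at most $1/\delta$ in modulus. For concentric windows, therefore, $m_h^{\rm w}\le e\delta\,m_\delta$. Split the average according to whether $m_h\le1/2$. Equations (19) and (20), with the Cauchy–Schwarz and Markov inequalities, give

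$$\langle m_h^{\rm w}\rangle\le2\langle m_h|m_h-1|\rangle+e\delta\,(2\rho\delta)^{1/2}(2\rho h)^{1/2}=o(\rho h).$$

Each Lorentzian has unit mass, so by stationarity the narrow resonances have mean density $(1-o(1))\rho$. For the same reason, all resonances together have mean density at most $\rho$.

Now take $h=24\eta$. Let $k$ count the narrow but non-isolated resonances with $x_j$ within $6\eta$ of the window's center. For large $\tau$, each puts mass at least $0.9$ in the window, and its neighbor puts in at least $1/2$. If $k\ge1$, then $m_h\ge\max(1.4,\,0.9k)$. Hence $k\le3m_h|m_h-1|$ in all cases, and by Eq. (20) these resonances have mean density $o(\rho)$.

The isolated resonances thus have mean density $(1-o(1))\rho$, and all others have mean density $o(\rho)$. The number of isolated ones in $J$ is at most $(1+o(1))\mu(J')$, where $J'$ is $J$ enlarged by $\eta$ at each end. By Eq. (19), $\mu(J')/\rho\to|J|$ in $L^2$. This upper bound and the convergence of the mean give convergence in $L^1$. ∎

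### B. An upper bound on the number of excursions

**Lemma 4.** *The number of excursions beginning in a fixed interval $J$ is at most $\rho|J|+E_J$, where $E_J\ge0$ and $\langle E_J\rangle=O(\tau^{3/4})$.*

*Proof.* The endpoints of excursions are real zeros of the entire function

$$F(z)=e^{-\tau}a(z)\overline{a(\bar z)}-1.$$

Since $|\Theta|\le1$ in the upper half-plane and $F(\bar z)=\overline{F(z)}$, we have

$$\ln|F(x+iy)|\le\tau|y|+|Y(x+i|y|)|+\ln2.$$

We also need a lower bound on the real axis, where $F=e^{-Y}-1$. By Eq. (2), $\lambda=1/T-1$ diffuses with generator $\partial_\lambda\lambda(1+\lambda)\partial_\lambda$. Its density is proportional to the heat kernel of the hyperbolic plane [2], which decreases with distance [17]. This density is therefore at most $1/\lambda$. For large $\tau$ it follows that $e^{-Y}=e^{-\tau}(1+\lambda)$ has density at most $4$ on $[1/2,3/2]$. Hence $\langle\ln^+(1/|F(x)|)\rangle\le B$.

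Jensen's formula on a circle of radius $r$ about a real point $x$ now gives

$$\sum_{F(\zeta)=0}\ln^+\frac{r}{|x-\zeta|}\le\frac{2\tau r}{\pi}+E(x),\qquad E(x)\ge0,\quad\langle E(x)\rangle\le B\sqrt\tau.$$

Integrate over all $x$ within distance $r$ of $J$. Each real zero in $J$ contributes $2r$ to the left side. With $r=\tau^{-1/4}$, the number of such zeros is at most $\tau|J|/\pi$ plus an error of mean $O(\tau^{3/4})$. Counted with multiplicity, every excursion except possibly the last uses two of them. ∎

### C. Proof of Theorem 3

Fix a bounded interval $I$. Consider an isolated resonance with $x_j\in I$, and let $|\nu-x_j|\le\eta$. Its contribution to the integral in Eq. (8) is

$$\ln\frac{(\nu-x_j)^2+(\gamma_j+\eta)^2}{(\nu-x_j)^2+\gamma_j^2}=-2\ln\max(|\nu-x_j|,\gamma_j)+O(\ln\tau).$$

Every other resonance is at least $2\eta$ from $\nu$. For $0\le y\le\eta$, its term in $D(\nu+iy)$ is thus at most $9/4$ times its term in $D(\nu+i\eta)$. The rest of the integral is therefore at most $\frac94\eta D(\nu+i\eta)$.

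By Eq. (17), $\|\eta D(\nu+i\eta)\|_8\le B$. By Eq. (7), $|\partial_\nu\ln D(\nu+i\eta)|\le1/\eta$. Using a grid of spacing $\eta$, we see that the maximum of $\eta D(\nu+i\eta)$ over any fixed bounded interval has $L^8$ norm $O(\eta^{-1/8})=O(\tau^{1/4})$.

Combining these bounds with the tightness of $G_\tau$ gives

$$\tfrac12Y(\nu)=\sqrt{\tau/2}\;G_\tau(x_j)-\ln\max(|\nu-x_j|,\gamma_j)+o(\sqrt\tau). \tag{21}$$

The error estimate holds in probability, uniformly over these $j$ and $\nu$.

Suppose that $G_\tau(x_j)\le-\epsilon$ for a fixed $\epsilon>0$. We have $\ln\gamma_j\le-\tau^{2/3}$, while $G_\tau$ is bounded in probability on $I$. Equation (21) then shows that $x_j$ lies in an excursion contained in $(x_j-\eta,x_j+\eta)$, whose width satisfies

$$\ln\Gamma/\sqrt{L/\xi}=G_\tau(x_j)+o(1). \tag{22}$$

Different isolated resonances give different excursions.

By tightness, we can divide $I$ into a fixed number of intervals $J$ such that, with probability at least $1-\epsilon$, $G_\tau$ varies by less than $\epsilon$ on each. There are three cases.

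1. If $G_\tau>\epsilon$ on $J$, no excursion begins in $J$, by Eq. (16).
2. If $G_\tau<-\epsilon$ on $J$, Lemma 3 supplies $(1+o(1))\rho|J|$ excursions obeying Eq. (22). Lemma 4 leaves room for only $o(\rho)$ others.
3. Otherwise $|G_\tau|\le2\epsilon$ on $J$. By Theorem 2, these intervals have mean total length $O(\epsilon)+o(1)$. By Lemma 4, they contain at most $\rho$ times their length, plus $o(\rho)$, excursions.

Let $\tau\to\infty$ and then $\epsilon\to0$. For every bounded, uniformly continuous $f$,

$$\frac1\rho\sum_{\text{excursions beginning in }I}f\!\left(\frac{\ln\Gamma}{\sqrt{L/\xi}}\right)-\int_If(G_\tau(\nu))\,\mathbf 1\{G_\tau(\nu)<0\}\,d\nu\longrightarrow0$$

in probability. Lemma 4 gives uniform integrability, so we may average. The mean of the integral tends to $|I|\int_{-\infty}^0f(u)\,e^{-u^2/2}\,du/\sqrt{2\pi}$. Taking $f=1$ gives the excursion density $\rho/2=L/(2\pi\xi)$, and dividing by it gives Eq. (18). ∎

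**Corollary.** *For each fixed $k$ there is a $d_k>0$ such that, for all large $L/\xi$, the distribution function of $\ln\Gamma$ is at uniform distance at least $d_k$ from that of every mixture of $k$ Gaussians.*

*Proof.* Otherwise a sequence of such mixtures, rescaled, would converge to Eq. (18). Along a subsequence the weights converge. Each component of positive limiting weight is tight, so a further subsequence of it converges to a Gaussian or to a point mass. Both are impossible, because Eq. (18) has no atoms and no weight at $u>0$. ∎

A two-Gaussian fit may still be adequate at $L/\xi=10$, but it cannot persist as $L$ grows. Equation (18) also shows that the median peak width at the mean level is $\exp[-(0.674+o(1))\sqrt{L/\xi}]$, which is much larger than $e^{-L/\xi}$.

## V. System length dependencies

### A. The half-width

For $\nu>0$, Eq. (9) can be written as

$$C(\nu)=1-\nu\left[\mathrm{Ci}(\nu)\sin\nu+\left(\tfrac\pi2-\mathrm{Si}(\nu)\right)\cos\nu\right].$$

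It equals $1/2$ at $\nu_*\simeq0.648$, where $|C'|\simeq0.426$. The series $K=\mathrm{Re}\sum c_n^2/n^2$, with Eq. (13), gives $K(\nu_*)\simeq0.09$. Expanding Eq. (11) about $\nu_*$ gives the half-width that Ref. [7] calls $\Omega_S$:

$$\Omega_S=\frac{v_g}{\xi}\left[\nu_*+\frac{\pi^2/12-K(\nu_*)}{|C'(\nu_*)|\,\tau}+o(1/\tau)\right]\simeq\frac{v_g}{\xi}\left[0.648+0.86\,\frac{\xi}{L}\right]. \tag{23}$$

This accounts for both the saturation and the slow decrease with $L$ seen there.

The formula can be compared with the published value without fitting. The clean stack of Ref. [7] obeys $\cos q=\cos\varphi\cos3\varphi-\frac53\sin\varphi\sin3\varphi$, where $q$ is the Bloch phase and $\varphi$ is the phase across a low-index layer. At 100 THz we have $\varphi\simeq\pi/3$, which gives $v_g\simeq c/3$. Reading the length unit of Ref. [7] as the period, $1\,\mu$m, we take $\xi=34.13\,\mu$m and $L=10\xi$. Equation (23) then gives $\Omega_S/2\pi\simeq0.34$ THz. The reported half-width is $0.341$ THz.

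### B. The plateau widths

Let $n_\tau(g)$ be the mean number, per unit $\nu$, of excursions wider than $g$. Define

$$Q(g)=\Pr\{G>0\text{ on }[0,g]\}.$$

**Theorem 4.** *The function $Q$ is convex. Put $n=-Q'$, using the right derivative. Then $n_\tau(g)\to n(g)$ at every continuity point $g>0$ of $n$. Moreover,*

$$n(g)\sim\frac1{2\sqrt{\pi g}}\quad(g\to0),\qquad n(g)=e^{-\theta g+o(g)}\quad(g\to\infty), \tag{24}$$

*with a constant $0<\theta<\infty$.*

*Proof.* Write $G(\nu)=C(\nu)G(0)+H(\nu)$, where $H$ is independent of $G(0)$. Put $S_g=\max_{[0,g]}(-H/C)\ge0$. Since $C>0$, the minimum of $G$ on $[0,g]$ has the sign of $G(0)-S_g$. So it vanishes with probability zero, and $Q(g)=\Pr\{G(0)>S_g\}>0$.

The difference between the minima of $Y/\sqrt{2\tau}$ and $G_\tau$ on $[0,g]$ tends to zero in probability. The lower bound is the first part of Eq. (16). The upper bound follows from its second part, applied on a finite grid, together with tightness. Theorem 2 therefore gives

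$$Q_\tau(g):=\Pr\{Y>0\text{ on }[0,g]\}\longrightarrow Q(g).$$

By stationarity, counting the right endpoints of excursions that cover the origin gives $Q_\tau(g)-Q_\tau(g')=\int_g^{g'}n_\tau(v)\,dv$. Since $n_\tau$ is nonincreasing, $Q_\tau$ is convex. Hence $Q$ is convex, and the derivatives converge at the stated points.

For small $g$, use $\langle[G(\nu)-G(0)]^2\rangle\le\pi|\nu|$, which is an asymptotic equality at $\nu=0$. The process $-H(gv)/[C(gv)\sqrt g]$, for $0\le v\le1$, converges to Brownian motion of variance $\pi v$. Kolmogorov's estimate bounds all moments of its maximum. Thus $\langle S_g\rangle\sim\sqrt{2g}$, and

$$\tfrac12-Q(g)=\Pr\{0<G(0)\le S_g\}\sim\langle S_g\rangle/\sqrt{2\pi}\sim\sqrt{g/\pi}.$$

Since $n$ is monotone, this relation may be differentiated. That gives the first law.

For large $g$, Slepian's inequality [18] says that increasing the correlations, at fixed variances, increases the probability of staying positive. As $C>0$, it gives $Q(g+g')\ge Q(g)Q(g')$. Hence $\theta=-\lim g^{-1}\ln Q(g)$ exists and is finite.

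To see that $\theta>0$, sample $G$ at $k$ points of spacing $5$. Since $C\le2/\nu^2$, the off-diagonal row sums of the covariance matrix are below $1/3$. Its eigenvalues therefore lie in $[2/3,4/3]$. The joint density is then at most $2^{k/2}$ times that of independent centered Gaussians of variance $4/3$, so $Q(5k)\le2^{-k/2}$. Finally, $[Q(g)-Q(2g)]/g\le n(g)\le Q(g-1)$ gives the second law. ∎

The plateau widths thus have a length-independent limit, but it is not log-normal. By Theorems 3 and 4, plateaus wider than $g$ make up a fraction $2\pi n(g)\,\xi/L$ of the histogram, to leading order. Their share of the counts vanishes as $1/L$. They nevertheless cover half of the frequency axis in the limit, since $Q(0^+)=1/2$.

### C. Order and spatial origin of the plateaus

Counting functions are monotone, so Lemma 3 holds in probability uniformly over the subintervals of a bounded window. A plateau there of width $\Gamma\ge g$ therefore contains

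$$(1+o(1))\,\frac{L}{\pi\xi}\,\Gamma$$

resonances. This derives the linear growth of the SNS order noted in Ref. [7] and gives its coefficient.

We can also ask where in the sample the height of a plateau arises. At a fixed frequency, $Y_s=s+\ln T_s$ is a Brownian motion run on a clock of rate $2|R_s|^2\le2$. By Brownian scaling and continuity, for any $\ell=o(\tau)$,

$$\max_{|s-s'|\le\ell}|Y_s-Y_{s'}|=o(\sqrt\tau)$$

in probability. This remains true if we condition on the frequency lying on a plateau wider than $g$, because that event has probability bounded below. The plateau height at that frequency is of order $\sqrt\tau$. So no stretch of length $o(L)$, wherever it lies, supplies a finite fraction of it. In long samples a plateau is a collective fluctuation, and it cannot be assigned to one short chain of coupled states.

## VI. Summary

We have derived the statistics of peaks and plateaus in the $\ln T$ spectrum of a weakly disordered one-dimensional sample. The correlation function is given by Eq. (11), and its half-width by Eq. (23). One Gaussian process, with covariance (9), governs the widths. It gives the half-normal law (18) for peaks and the length-independent law (24) for plateaus. These replace the two-Gaussian description in long samples.

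The proofs take the weak-disorder limit first, and the width laws are asymptotic in $L/\xi$. Strong disorder and the crossover at widths comparable to the level spacing are not treated here.
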